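\documentclass[11pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{\bf A short proof of regularity for the \\ parabolic biharmonic obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Novaga and Okabe on the parabolic biharmonic obstacle problem.
The argument works at a fixed time, and the bound on second derivatives comes from
a convex biharmonic kernel and Fatou's lemma.
\end{abstract}

\section{Introduction}

The aim of this note is to simplify the proof of the main theorem of Novaga and Okabe \cite{NO},
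keeping all of its hypotheses and conclusions.

For the stationary biharmonic obstacle problem, local boundedness of the second derivatives is due to Frehse \cite{F}.
Proofs by potential theory were given by Caffarelli and Friedman \cite{CF} and by Schild \cite{Sc};
see the survey \cite{DH}. The parabolic problem was treated in \cite{NO}, and with two obstacles in \cite{NO2},
by adapting the method of \cite{CF} to each step of an implicit time discretization.
Later work on fourth order flows with obstacles is reviewed in \cite{Y}.

Throughout, $\Omega\subset\R^N$ is a bounded $C^2$ domain with outer normal $\nu$, and the obstacle $f$ and
the initial datum $u_0$ satisfy
\begin{equation}\label{data}
f\in C^2(\overline\Omega),\quad f<0\ \text{on }\pd\Omega,\qquad
u_0\in H^2_0(\Omega),\quad u_0\ge f\ \text{a.e. in }\Omega .
\end{equation}
The problem is
\begin{equation}\label{P}\tag{P}
\begin{cases}
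u\ge f,\quad u_t+\Delta^2u\ge0 & \text{in }\Omega\times\R_+,\\
u_t+\Delta^2u=0 & \text{in }\{(x,t)\in\Omega\times\R_+:\ u(x,t)>f(x)\},\\
u=\nabla u\cdot\nu=0 & \text{on }\pd\Omega\times\R_+,\\
u(\cdot,0)=u_0 & \text{in }\Omega .
\end{cases}
\end{equation}
For $T>0$ put
\[
\mathcal K_T:=\{w\in L^2(0,T;H^2_0(\Omega))\cap H^1(0,T;L^2(\Omega)):\ w\ge f\ \text{a.e.},\ w(\cdot,0)=u_0\}.
\]

\begin{dfn}
A function $u$ is called a weak solution of \eqref{P} if, for every $T>0$, it belongs to $\mathcal K_T$ and
\begin{equation}\label{weak}
\int_0^T\!\!\int_\Omega\big[u_t(w-u)+\Delta u\,\Delta(w-u)\big]\,dx\,dt\ge0
\qquad\text{for all }w\in\mathcal K_T .
\end{equation}
\end{dfn}

\begin{thm}[Novaga--Okabe]\label{main}
Let $N\ge1$ and assume \eqref{data}. Then \eqref{P} has exactly one weak solution $u$, and
\begin{equation}\label{class}
u\in L^\infty(\R_+;H^2_0(\Omega))\cap H^1_{loc}(\R_+;L^2(\Omega)),\qquad u_t\in L^2(\Omega\times\R_+).
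\end{equation}
For a.e. $t>0$ the distribution $\mu_t:=u_t(\cdot,t)+\Delta^2u(\cdot,t)$ is a nonnegative Radon measure
in $\Omega$, and
\begin{equation}\label{mass}
\int_0^T\mu_t(\Omega)^2\,dt\le C(1+T)\qquad\text{for all }T>0 .
\end{equation}
If $N\le3$, the following statements hold as well.
\begin{enumerate}
\item[{\rm(i)}] For every $T>0$ one has $u\in L^2(0,T;W^{2,\infty}(\Omega))$. If $N=1$, then
\[
u\in C^{0,\beta}([0,T];C^{1,\gamma}(\overline\Omega))
\quad\text{for}\quad 0<\gamma<\frac12,\quad 0<\beta<\frac{1-2\gamma}{8},
\]
and if $N\in\{2,3\}$, then
\[
u\in C^{0,\beta}([0,T];C^{0,\gamma}(\overline\Omega))
\quad\text{for}\quad 0<\gamma<\frac{4-N}2,\quad 0<\beta<\frac{4-N-2\gamma}{8}.
\]
\item[{\rm(ii)}] For a.e. $t>0$ one has $\supp\mu_t\subset\{x\in\Omega: u(x,t)=f(x)\}$, and $u$ solves
\eqref{P} in the sense of distributions.
\end{enumerate}
\end{thm}

As observed in the introduction of \cite{NO}, problem \eqref{P} is the gradient flow of a convex functional,
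so a solution in the class \eqref{class} is provided by the theory of Br\'ezis \cite{B}.
The discretization in \cite{NO} serves to prove the remaining assertions.
We prove them directly, from the elliptic variational inequality which $u(\cdot,t)$ satisfies at almost every time.

The mass of $\mu_t$ is estimated with a single test function. For the $W^{2,\infty}$ bound, the point is that
when $N\le3$ the operator $-\Delta^2$ has a fundamental solution $\Gamma$ which is \emph{convex} on any prescribed
ball about the origin; for $N=3$ it is $|x|/8\pi$.
Thus $u(\cdot,t)$ is a $C^2$ function minus the convex potential $V=\Gamma*\mu_t$.
At a contact point the obstacle bounds the second differences of $V$ from above.
These are integrals of nonnegative functions, so Fatou's lemma bounds $(\Delta\Gamma)*\mu_t$ there.
The triangle inequality carries the bound to all other points, and the Laplacian of a convex function
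controls its Hessian.
Besides the discretization and the passage to the limit, this dispenses with the penalized problem,
the semicontinuous representative of $\Delta u$, the mollified Green formulas, and the second
representation formula used in \cite{NO} to pass from $\Delta u$ to $D^2u$.

Several of the underlying ideas are not new. Bounding a potential first on the support of the measure and
then everywhere is the strategy of \cite{CF}. That the Hessian of the biharmonic kernel is controlled by its
Laplacian was exploited in \cite{F} and \cite{Sc}, and \cite{Sc} also splits the solution into a potential and a
regular part. Semiconvexity is derived from the same kernel by M\"uller \cite{M} for a different free boundary
problem. Our use of the triangle inequality is the classical proof of the weak maximum principle for Riesz
potentials \cite[Chapter I]{L}. The simplification comes from combining an exactly convex kernel with
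second differences.

We also need a $W^{2,\infty}$ estimate up to the boundary for the linear equation (Lemma \ref{linear}).
Near $\pd\Omega$, the proof in \cite{NO} relies on fourth order $L^2$ regularity, whose standard form requires
a $C^4$ boundary, as is assumed in \cite{NO2}. With that tool the lemma is immediate.
Since Theorem \ref{main} is stated for $C^2$ domains, we add a barrier argument which covers them.
For a half-space and a biharmonic $w$, its auxiliary function is $x_N\Delta w-2\pd_Nw$, the harmonic function
behind Duffin's reflection formula \cite{D}.

The note is arranged as follows: Section 2 contains the estimates at a fixed time, and in Section 3 we deduce
Theorem \ref{main}. Apart from textbook tools, we quote only the linear estimates of Proposition \ref{known}
and the abstract Proposition \ref{brezis}. No result on obstacle problems is used.

\subsection{Notation}
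We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $d(x):=\operatorname{dist}(x,\pd\Omega)$,
$u(t):=u(\cdot,t)$, and
\[
E(v):=\frac12\int_\Omega|\Delta v|^2\,dx,\qquad K:=\{v\in H^2_0(\Omega):\ v\ge f\ \text{a.e. in }\Omega\}.
\]
Recall that $\|\Delta v\|_2$ is an equivalent norm on $H^2_0(\Omega)$.
The letters $C$ and $c$ denote positive constants depending only on $\Omega$, $f$, $E(u_0)$ and the exponents
involved. Continuous representatives are used whenever they exist.
As in \cite{NO}, where it is treated as a dual space, $L^2(0,T;W^{2,\infty}(\Omega))$ is understood with
weak* measurability in $t$. It thus consists of the measurable functions on $\Omega\times(0,T)$ with
$\int_0^T\|u(t)\|_{W^{2,\infty}}^2\,dt<\infty$.
The discrete Laplacian with step $s>0$ is
\[
\Delta_sv(x):=\frac1{s^2}\sum_{j=1}^N\big[v(x+se_j)+v(x-se_j)-2v(x)\big].
\]

\section{Regularity of solutions to the stationary inequality}

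In this section $u$ is a function of $x$ alone. We fix $g\in L^2(\Omega)$ and $u\in K$ with $E(u)\le E(u_0)$, and
define $\mu:=\Delta^2u+g\in H^{-2}(\Omega)$, that is,
\[
\langle\mu,\vp\rangle=\int_\Omega(\Delta u\,\Delta\vp+g\vp)\,dx,\qquad\vp\in H^2_0(\Omega).
\]
We assume that
\begin{equation}\label{VI}
\langle\mu,v-u\rangle\ge0\qquad\text{for all }v\in K,
\end{equation}
and we set $M:=1+\|g\|_2$.

\begin{thm}\label{measure}
The distribution $\mu$ is a nonnegative Radon measure, and $\mu(\Omega)\le CM$. If $N\le3$, then
\begin{equation}\label{support}
\supp\mu\subset\{x\in\Omega:\ u(x)=f(x)\}\subset A,
\end{equation}
where $A\subset\Omega$ is a compact set depending only on $\Omega$, $f$ and $E(u_0)$.
\end{thm}

\begin{proof}
Taking $v=u+\vp$ with $0\le\vp\in C_c^\infty(\Omega)$ shows that $\mu$ is a nonnegative distribution, hence a
Radon measure. Fix $c>0$ with $f<-c$ on $\pd\Omega$. The set $\{f+c\ge0\}$ is a compact subset of $\Omega$, so we
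can fix $\psi\in C_c^\infty(\Omega)$ with $\psi\ge f+c$ in $\Omega$.
If $\vp\in C_c^\infty(\Omega)$ and $0\le\vp\le1$, then $v=\psi-c\vp$ lies in $K$, and \eqref{VI} gives
\[
c\int_\Omega\vp\,d\mu\le\langle\mu,\psi-u\rangle
\le\|\Delta u\|_2\|\Delta(\psi-u)\|_2+\|g\|_2\|\psi-u\|_2\le CM .
\]
The supremum over $\vp$ yields $\mu(\Omega)\le CM$.

Let $N\le3$, so that $H^2_0(\Omega)\hookrightarrow C^{0,1/2}(\overline\Omega)$. If $\vp$ is a test function
in the open set $\{x\in\Omega: u>f\}$, then $u\pm\ve\vp\in K$ for small $\ve>0$, and so $\langle\mu,\vp\rangle=0$.
This is the first inclusion. Since $|u|\le Cd^{1/2}$, the second holds with
$A:=\{x\in\overline\Omega: f(x)\ge-Cd(x)^{1/2}\}$, which is compact and does not meet $\pd\Omega$.
\end{proof}

For the rest of the section let $N\le3$. We recall three facts of linear elliptic theory.

\begin{prop}\label{known}
Let $\Omega$ be a bounded $C^2$ domain and $1<p<\infty$.
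\begin{enumerate}
\item[{\rm(a)}] $\Delta:W^{2,p}(\Omega)\cap W^{1,p}_0(\Omega)\to L^p(\Omega)$ is an isomorphism.
\item[{\rm(b)}] For $N\ge2$, $\Delta^2:W^{2,p}_0(\Omega)\to W^{-2,p}(\Omega)$ is an isomorphism.
\item[{\rm(c)}] If $w\in H^2(B_r(x))$ and $\Delta^2w\in L^2(B_r(x))$, then $w\in H^4_{loc}\subset C^2$
in $B_r(x)$, and
\[
|D^2w(x)|\le C\big(r^{-2}\|w\|_{L^\infty(B_r(x))}+r^{2-N/2}\|\Delta^2w\|_{L^2(B_r(x))}\big).
\]
\end{enumerate}
\end{prop}

For (a) see \cite[Theorem 9.15, Lemma 9.17]{GT}. For (b) see \cite{Si}, or \cite[Theorem 1.1 and \S8.1]{MMS}.
Part (c) is the interior $H^4$ estimate \cite[Section 6]{A}, rescaled and combined with Sobolev's embedding.

\begin{lem}\label{linear}
If $w\in H^2_0(\Omega)$ and $h:=\Delta^2w\in L^2(\Omega)$, then $w\in C^2(\Omega)$ and
$\|w\|_{W^{2,\infty}(\Omega)}\le C\|h\|_2$.
\end{lem}

\begin{proof}
If $\pd\Omega$ is of class $C^4$, this is the classical bound $\|w\|_{H^4}\le C\|h\|_2$ \cite[Section 9]{A}
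together with $H^4(\Omega)\hookrightarrow C^2(\overline\Omega)$. For $N=1$ the same bound follows by integration.

For a $C^2$ domain with $N\in\{2,3\}$, assume $\|h\|_2\le1$, and let $z$ and $\rho$ solve
\[
\Delta z=h,\qquad\Delta\rho=-1\quad\text{in }\Omega,\qquad z=\rho=0\quad\text{on }\pd\Omega .
\]
By Proposition \ref{known}(a) and Sobolev's embedding,
$\|z\|_\infty+\|\nabla z\|_4+\|\rho\|_{W^{2,8}}\le C$.
In particular $h=\Delta z$ is bounded in $W^{-2,8}(\Omega)$, so (b) and uniqueness in $H^2_0(\Omega)$ give
$w\in W^{2,8}_0(\Omega)$ with $\|w\|_{W^{2,8}}\le C$. Hence $\rho$ and $w$ are bounded in $C^1(\overline\Omega)$,
and $w$ and $\nabla w$ vanish on $\pd\Omega$. Inside $\Omega$, the function $\rho$ is smooth and positive, and
$w\in H^4_{loc}\subset C^2$ by (c). Hopf's lemma gives
\[
cd\le\rho\le Cd,\qquad|\nabla\rho|^2+\rho\ge c\qquad\text{in }\Omega .
\]

Consider the operator $Lv:=\rho\Delta v-2\nabla\rho\cdot\nabla v$, the harmonic function $H:=\Delta w-z$, and
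\[
q:=Lw-\rho z=\rho H-2\nabla\rho\cdot\nabla w .
\]
Since $\Delta\rho=-1$ and $\nabla H-\nabla\Delta w=-\nabla z$, we have
\[
\Delta q=-H-2\nabla\rho\cdot\nabla z-4D^2\rho:D^2w,\qquad\text{and so}\qquad\|\Delta q\|_4\le C .
\]
As $\|H\|_8\le C$, the mean value property gives $|H|\le Cd^{-N/8}$. Thus $q$ is continuous on $\overline\Omega$
and vanishes on $\pd\Omega$. By the maximum principle for harmonic functions, $q$ coincides with the element of
$W^{2,4}\cap W^{1,4}_0$ having the same Laplacian, which (a) provides.
Therefore $\|\nabla q\|_\infty\le C$, whence $|q|\le Cd$ and
\[
|Lw|\le C\rho,\qquad\text{while}\qquad L(\rho^2)=-2\rho\,(|\nabla\rho|^2+\rho)\le-c\rho .
\]
So, for a large constant $\Lambda$ depending only on $\Omega$, both functions $v=\pm w-\Lambda\rho^2$ satisfy
$Lv>0$ in $\Omega$. They cannot have an interior maximum, and they vanish on $\pd\Omega$.
It follows that $|w|\le\Lambda\rho^2\le Cd^2$. Now (c) with $r=d(x)/2$ gives $|D^2w(x)|\le C$ for all $x\in\Omega$.
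\end{proof}

We next introduce the kernel. Let $R:=2\operatorname{diam}\Omega$ and $B:=\{x\in\R^N:|x|\le R/2\}$, so that
$x-y\in B$ whenever $x,y\in\Omega$. With $r=|x|$, define $\Gamma$ and $k$ on $\R^N$ by
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|ccc}
 & N=1 & N=2 & N=3\\ \hline
\Gamma(x) & \quad\dfrac{r^2(3R-r)}{12}\quad & \quad\dfrac{r^2}{8\pi}\Big(1+\log\dfrac Rr\Big)\quad
 & \quad\dfrac r{8\pi}\quad\\
k(x) & \dfrac{R-r}2 & \dfrac1{2\pi}\log\dfrac Rr & \dfrac1{4\pi r}
\end{array}
\]
where $\Gamma(0)=0$, and $k(0)=+\infty$ if $N\ge2$.

\begin{lem}\label{kernel}
The function $\Gamma$ is locally Lipschitz, is smooth away from $0$, and has the following properties.
\begin{enumerate}
\item[{\rm(a)}] $\Gamma$ is convex in $B$, and $0\le D^2\Gamma\le kI$ in $B\setminus\{0\}$.
\item[{\rm(b)}] $\Gamma\in H^2_{loc}(\R^N)$ and $\Delta^2\Gamma=-\delta_0$.
\item[{\rm(c)}] $\Delta_s\Gamma(x)\to k(x)$ as $s\downarrow0$ for every $x$, including $x=0$.
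\item[{\rm(d)}] If $a,b\in B$ and $|b|\le2|a|$, then $k(a)\le2k(b)$.
\end{enumerate}
\end{lem}

\begin{proof}
Differentiation shows that $\Gamma_r$ is bounded near $0$ and that $\Delta\Gamma=k$ away from $0$.
In the three cases $\Gamma_{rr}$ equals $(R-r)/2$, $(2\log(R/r)-1)/8\pi$ and $0$, which are nonnegative for
$0<r\le R/2$. As also $\Gamma\ge0=\Gamma(0)$ in $B$, the radial profile is convex and nondecreasing there.
So $\Gamma$ is convex in $B$, and (a) follows because the eigenvalues of a nonnegative matrix do not exceed
its trace.

The distributional Hessian of $\Gamma$ has no singular part at $0$, since $\Gamma\in C^2$ if $N=1$ and
$\nabla\Gamma$ is bounded near $0$ if $N\ge2$. Now (b) follows from (a), $k\in L^2_{loc}$ and $-\Delta k=\delta_0$.
Part (c) is clear for $x\ne0$, and $\Delta_s\Gamma(0)=2N\Gamma(se_1)/s^2\to k(0)$.
Finally, $k$ decreases in $r$, and the formulas give $k(b/2)\le2k(b)$ for $|b|\le R/2$. This proves (d).
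\end{proof}

\begin{thm}\label{hessian}
If $N\le3$, then $\|u\|_{W^{2,\infty}(\Omega)}\le CM$.
\end{thm}

\begin{proof}
By Theorem \ref{measure}, $S:=\supp\mu$ is a compact subset of $A$ and $\mu(S)\le CM$. Set
\[
V(x):=\int_S\Gamma(x-y)\,d\mu(y),\qquad U(x):=\int_Sk(x-y)\,d\mu(y),\qquad W:=u+V .
\]
Here $U(x)\in[0,+\infty]$ is defined at every $x\in\Omega$. By Lemma \ref{kernel}, $V$ is continuous,
$V\in H^2(\Omega)$, $\Delta^2V=-\mu$, and
\begin{equation}\label{V}
\|V\|_{W^{1,\infty}(\Omega)}\le CM,\qquad0\le D^2V\le UI\quad\text{a.e. in }\Omega .
\end{equation}
It therefore suffices to bound $W$ in $W^{2,\infty}(\Omega)$ and $U$ in $L^\infty(\Omega)$.

\smallskip\noindent
\emph{Step 1: the bound on $W$.}
Fix $\zeta\in C^\infty(\R^N)$ equal to $0$ near $A$ and to $1$ near $\pd\Omega$. Since $\Gamma$ is smooth away
from $0$, we have $\|\zeta V\|_{C^4(\overline\Omega)}\le CM$. The function
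$w:=W-\zeta V=u+(1-\zeta)V$ lies in $H^2_0(\Omega)$ and satisfies $\Delta^2w=-g-\Delta^2(\zeta V)$.
Lemma \ref{linear} then gives
\begin{equation}\label{W}
W\in C^2(\Omega),\qquad\|W\|_{W^{2,\infty}(\Omega)}\le CM .
\end{equation}

\noindent
\emph{Step 2: the bound on $U$ in $S$.}
Let $x\in S$ and $0<s<d(x)$. We have $V\le W-f$ in $\Omega$, with equality at $x$ by \eqref{support}. Hence
\[
\int_S\Delta_s\Gamma(x-y)\,d\mu(y)=\Delta_sV(x)\le\Delta_s(W-f)(x).
\]
The integrand is nonnegative because $\Gamma$ is convex in $B$. Letting $s\downarrow0$, we obtain from Fatou's
lemma, Lemma \ref{kernel}(c) and \eqref{W} that
\[
U(x)\le\Delta(W-f)(x)\le CM .
\]

\noindent
\emph{Step 3: the bound on $U$ in $\Omega$.}
If $S$ is empty, then $U=0$. Otherwise, given $x\in\Omega$, let $x^*$ be a point of $S$ nearest to $x$.
For every $y\in S$,
\[
|x^*-y|\le|x^*-x|+|x-y|\le2|x-y| .
\]
By Lemma \ref{kernel}(d) and Step 2, $U(x)\le2U(x^*)\le CM$.
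\end{proof}

\section{Existence and regularity for the evolution problem}

We use the basic theorem on gradient flows of convex functionals \cite[Th\'eor\`emes 3.2 and 3.6]{B}.

\begin{prop}\label{brezis}
Let $X$ be a Hilbert space, let $F:X\to[0,+\infty]$ be convex and lower semicontinuous, and let $F(u_0)<\infty$.
Then there is $u:[0,\infty)\to X$, belonging to $H^1(0,T;X)$ for every $T>0$, such that $u(0)=u_0$,
\begin{equation}\label{subdiff}
F(v)\ge F(u(t))-(u'(t),v-u(t))_X\qquad\text{for a.e. $t>0$ and all }v\in X,
\end{equation}
and
\begin{equation}\label{energy}
F(u(t))+\int_0^t\|u'(s)\|_X^2\,ds=F(u_0)\qquad\text{for all }t\ge0 .
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence and uniqueness.}
Take $X=L^2(\Omega)$, and let $F=E$ on $K$ and $F=+\infty$ elsewhere. This functional is convex. Its sublevel sets
are weakly compact in $H^2_0(\Omega)$, hence closed in $X$. Let $u$ be given by Proposition \ref{brezis}.
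By \eqref{energy},
\begin{equation}\label{apriori}
u(t)\in K\ \text{ and }\ E(u(t))\le E(u_0)\ \text{ for all }t\ge0,\qquad
\int_0^\infty\|u_t(t)\|_2^2\,dt\le E(u_0),
\end{equation}
which gives \eqref{class}. For $v\in K$, insert $u(t)+\ve(v-u(t))$ in \eqref{subdiff}, divide by $\ve$ and let
$\ve\downarrow0$. We find that, for a.e. $t$,
\begin{equation}\label{slice}
\int_\Omega\big[u_t(t)(v-u(t))+\Delta u(t)\,\Delta(v-u(t))\big]\,dx\ge0\qquad\text{for all }v\in K .
\end{equation}
Choosing $v=w(t)$ with $w\in\mathcal K_T$ and integrating in $t$, we get \eqref{weak}.
If $\tilde u$ is another weak solution, we test the inequality for each of $u$ and $\tilde u$ with the other
and add. This yields
\[
\frac12\|u(T)-\tilde u(T)\|_2^2+\int_0^T\|\Delta(u-\tilde u)\|_2^2\,dt\le0
\]
for every $T$, so $\tilde u=u$.

\smallskip\noindent
\emph{The measure and the second derivatives.}
By \eqref{apriori} and \eqref{slice}, Section 2 applies to $u(t)$ with $g=u_t(t)$, for a.e. $t$.
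Theorems \ref{measure} and \ref{hessian} show that $\mu_t$ is a nonnegative Radon measure and that
\[
\mu_t(\Omega)\le C(1+\|u_t(t)\|_2),\qquad
\|u(t)\|_{W^{2,\infty}(\Omega)}\le C(1+\|u_t(t)\|_2),
\]
the second bound for $N\le3$, with $C$ independent of $t$. The left-hand sides are measurable in $t$. Indeed, the
first is the limit of $\langle\mu_t,\vp_j\rangle$ for test functions $0\le\vp_j\uparrow1$, and the second is lower
semicontinuous because $u\in C([0,\infty);L^2(\Omega))$. Squaring, integrating and using \eqref{apriori}, we obtain
\eqref{mass} and, for $N\le3$, $u\in L^2(0,T;W^{2,\infty}(\Omega))$.

\smallskip\noindent
\emph{H\"older continuity.}
Let $m=1$ if $N=1$ and $m=0$ if $N\in\{2,3\}$. For $\gamma$ as in (i) we have $0<\gamma<1$ and
$\sigma:=m+\gamma+N/2<2$. Extend $v:=u(t)-u(s)$ by zero to $\R^N$. By \eqref{apriori},
$\|v\|_{H^2}\le C$ and $\|v\|_{L^2}\le C|t-s|^{1/2}$. Sobolev's embedding and interpolation give
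\[
\|v\|_{C^{m,\gamma}}\le C\|v\|_{H^\sigma(\R^N)}\le C\|v\|_{L^2}^{1-\sigma/2}\|v\|_{H^2}^{\sigma/2}
\le C|t-s|^{(4-N-2m-2\gamma)/8}.
\]
This proves the rest of (i).

\smallskip\noindent
\emph{The equation.}
Let $N\le3$. The inclusion in (ii) is \eqref{support}. For $\vp\in C_c^\infty(\Omega\times\R_+)$,
\[
\int_0^\infty\!\!\int_\Omega(u_t\vp+\Delta u\,\Delta\vp)\,dx\,dt
=\int_0^\infty\!\!\int_\Omega\vp(\cdot,t)\,d\mu_t\,dt .
\]
The right-hand side is nonnegative if $\vp\ge0$. It vanishes if $\vp$ is supported in $\{u>f\}$, a set which is
open since $u$ is continuous. The other conditions in \eqref{P} are contained in $u(t)\in K$ and $u(0)=u_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} S. Agmon, \emph{Lectures on Elliptic Boundary Value Problems}, Van Nostrand, 1965.

\bibitem{B} H. Br\'ezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de
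Hilbert}, North-Holland, 1973.

\bibitem{CF} L. A. Caffarelli and A. Friedman, The obstacle problem for the biharmonic operator,
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) {\bf 6} (1979), 151--184.

\bibitem{DH} D. Danielli and A. Haj Ali, A survey on obstacle-type problems for fourth order elliptic operators,
arXiv:2211.09311.

\bibitem{D} R. J. Duffin, Continuation of biharmonic functions by reflection,
\emph{Duke Math. J.} {\bf 22} (1955), 313--324.

\bibitem{F} J. Frehse, On the regularity of the solution of the biharmonic variational inequality,
\emph{Manuscripta Math.} {\bf 9} (1973), 91--103.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order},
2nd ed., Springer, 1983.

\bibitem{L} N. S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.

\bibitem{MMS} V. Maz'ya, M. Mitrea and T. Shaposhnikova, The Dirichlet problem in Lipschitz domains for higher
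order elliptic systems with rough coefficients, \emph{J. Anal. Math.} {\bf 110} (2010), 167--239;
arXiv:math/0701898.

\bibitem{M} M. M\"uller, The biharmonic Alt--Caffarelli problem in 2D, arXiv:2001.04914.

\bibitem{NO} M. Novaga and S. Okabe, Regularity of the obstacle problem for the parabolic biharmonic equation,
\emph{Math. Ann.} {\bf 363} (2015), 1147--1186; arXiv:1311.6569.

\bibitem{NO2} M. Novaga and S. Okabe, The two obstacle problem for the parabolic biharmonic equation,
arXiv:1509.03062.

\bibitem{Sc} B. Schild, A regularity result for polyharmonic variational inequalities with thin obstacles,
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) {\bf 11} (1984), 87--122.

\bibitem{Si} C. G. Simader, \emph{On Dirichlet's Boundary Value Problem}, Lecture Notes in Math. 268,
Springer, 1972.

\bibitem{Y} K. Yoshizawa, Obstacle problems for the elastic flow and related topics, arXiv:2512.21802.

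\end{thebibliography}

\end{document}
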